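\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Two theorems on ternary weakly regular bent functions]
{Elementary proofs of two theorems on ternary weakly regular bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helleseth, Hollmann, Kholosha, Wang, and Xiang proved that the function
$\Tr_n(ax^{(3^n-1)/4+3^k+1})$ on $\Ff_{3^n}$, with $n=2k$, $k$ odd and $a$
suitably chosen, is weakly regular bent. We derive this from Parseval's identity
and quadratic Gauss sums, without Stickelberger's theorem, cyclotomic numbers, or
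weight inequalities. The argument also yields the formula for the Walsh
coefficients conjectured by Helleseth and Kholosha. In addition, we deduce the
weak regularity of the Coulter-Matthews bent functions from one polynomial
identity.
\end{abstract}

\maketitle

\section{Introduction and Summary of results}

Let $\omega=e^{2\pi i/3}$, and write $\Tr_n$ for the trace from $\Ff_{3^n}$ to
$\Ff_3$. A function $f:\Ff_{3^n}\to\Ff_3$ has {\it Walsh coefficients}
\[
S_f(b)=\sum_{x\in\Ff_{3^n}}\omega^{f(x)-\Tr_n(bx)},\qquad b\in\Ff_{3^n}.
\]
One calls $f$ {\it bent} if they all have absolute value $3^{n/2}$, and
{\it weakly regular bent} if, in addition, the quotient of any two of them is a
power of $\omega$. Bent functions go back to Rothaus \cite{roth} in the binary
case and to Kumar, Scholtz, and Welch \cite{ksw} in general. This paper concerns
the two families of monomials that Helleseth, Hollmann, Kholosha, Wang, and Xiang
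\cite{hhkwx} showed to be weakly regular.

The first family comes from a theorem of Coulter and Matthews \cite{cm}: if $k$
is odd, $\gcd(k,n)=1$ and $d=(3^k+1)/2$, then $x\mapsto(x+y)^d-x^d$ permutes
$\Ff_{3^n}$ for each $y\in\Ff_{3^n}^*$. Expanding $|S_f(b)|^2$ then shows that
$f(x)=\Tr_n(ax^d)$ is bent for $a\ne0$. As in \cite{hhkwx}, we take this as known.

\begin{teor}[\cite{hhkwx}]\label{minor}
Let $n$ and $k$ be coprime positive integers with $k$ odd. For every
$a\in\Ff_{3^n}^*$, the bent function $\Tr_n(ax^{(3^k+1)/2})$ is weakly regular.
\end{teor}

(The parity of $k$ is implicit in \cite{hhkwx}. For even $k$ coprime to $n$, the
monomial permutes $\Ff_{3^n}$, so $S_f(0)=0$ and $f$ is not bent.) In
\cite{hhkwx}, Theorem~\ref{minor} is read off from the evaluation of exponential
sums by Feng and Luo \cite{fl}. Hu, Zhang, and Shao \cite{hzs} later obtained it,
along with the dual function, from Stickelberger's theorem and an analysis of
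ternary digits.

The second family was conjectured to be weakly regular bent by Helleseth and
Kholosha \cite{hk}. Here bentness itself has to be proved.

\begin{teor}[\cite{hhkwx,ghhk}]\label{major}
Let $n=2k$ with $k$ odd, let $\xi$ generate $\Ff_{3^n}^*$, and put
$a=\xi^{(3^k+1)/4}$ and $I=\xi^{(3^n-1)/4}$. Then
\[
f(x)=\Tr_n\Big(ax^{\frac{3^n-1}{4}+3^k+1}\Big)
\]
is a weakly regular bent function on $\Ff_{3^n}$. More precisely, for each
$b\in\Ff_{3^n}$ there is a choice of sign for which
\begin{equation}\label{formula}
S_f(b)=-3^k\omega^{\pm\Tr_k\left(\frac{b^{3^k+1}}{a(I+1)}\right)}.
\end{equation}
\end{teor}

The first assertion is the main theorem of \cite{hhkwx}. Its proof there combines
a valuation criterion of Hou \cite{hou}, computations with cyclotomic numbers and
periods of order four, Stickelberger's theorem, and a weight inequality obtained
from an add-with-carry algorithm. Formula (\ref{formula}), also conjectured in
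\cite{hk}, was left open in \cite{hhkwx}. It was proved by Gong, Helleseth, Hu,
and Kholosha \cite{ghhk}, who also determined the sign, again using the arithmetic
of cyclotomic fields (see the account in \cite{hzs}).

Our proof of Theorem~\ref{major} starts from the observation that the {\it real
part} of $S_f(b)$ is easy to compute. The function $f$ is even and agrees at each
point, up to sign, with a quadratic bent function, so the Walsh coefficients of
the two functions have the same real parts. In particular $S_f(b)\neq0$. By
Parseval's identity, everything then follows once we know that $3^k$ divides
$S_f(b)$. We prove this by grouping field elements according to their trace and
norm, which leaves only quadratic Gauss sums. For Theorem~\ref{minor} we compute
$\sum_bS_f(b)^3$.

Several ingredients are borrowed. The description (\ref{shape}) of $f$, the
quadratic sum (\ref{W}), and the plan of proving divisibility of a twisted
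quadratic sum are all in \cite{hhkwx}, which builds on \cite{hk}. The real part of
$S_f(b)$ could be extracted from the formulas of \cite{hhkwx}, but is not used
there. Combining divisibility with moment identities is a familiar method; see
\cite{ccd,hou}. Lemma~\ref{tracenorm} is an identity of the kind that underlies
the classical evaluation of Sali\'e sums \cite{salie}. Substituting a square to
produce a quadratic form, as in Lemma~\ref{div}, is a standard device in work on
cross-correlation; see \cite{hel}.

\section{Walsh moments, quadratic Gauss sums, and divisibility}

For any $f:\Ff_{3^n}\to\Ff_3$, orthogonality of additive characters gives
\begin{align}
\sum_b|S_f(b)|^2&=3^{2n},\label{parseval}\\
\sum_bS_f(b)^3&=3^n\sum_{x,y}\omega^{f(x-y)+f(x)+f(x+y)},\label{cube}
\end{align}
where all variables run over $\Ff_{3^n}$. The first formula is Parseval's
identity. For the second, note that in characteristic three the triples with sum
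zero are exactly the triples $(x-y,x,x+y)$.

From now on $k$ is odd, $q=3^k$ and $K=\Ff_q$. Thus $q\equiv3\pmod 8$. Put
$\psi(t)=\omega^{\Tr_k(t)}$, and let $\chi$ be the quadratic character of $K$,
with $\chi(0)=0$. Then $\chi(-1)=-1$. For $c\in K$ define
\[
G=\sum_{t\in K}\chi(t)\psi(t),\qquad H(c)=\sum_{t\in K}\chi(t)\psi(ct^2+t).
\]
Divisibility will always refer to the ring $\Zz[\omega]$. In this ring
$\pi=\sqrt{-3}$ is a prime, and every nonzero element has absolute value at
least $1$.

\begin{lem}\label{div}
For every $c\in K$, the product $GH(c)$ is divisible by $q$.
\end{lem}

\begin{proof}
Since $G=H(0)$, it is enough to show that $\pi^k$ divides $H(c)$ for all $c$. An
element $t\in K$ has $1+\chi(t)$ square roots in $K$, so
\[
H(c)=\sum_{y\in K}\psi(cy^4+y^2)-\sum_{y\in K}\psi(cy^2+y).
\]
Let $A=\sum_y\psi(g(y))$ be either sum on the right. As
$(y+u)^4-y^4=uy^3+u^3y+u^4$, the map $y\mapsto g(y+u)-g(y)$ is affine over $\Ff_3$
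for each $u\in K$. Hence every inner sum in
\[
A\overline A=\sum_{u\in K}\sum_{y\in K}\psi\big(g(y+u)-g(y)\big)
\]
is $0$ or $q$ times a power of $\omega$, and $\pi^{2k}$ divides $A\overline A$.
Because $\overline\pi=-\pi$, the numbers $A$ and $\overline A$ are divisible by
the same powers of $\pi$. So $\pi^k$ divides $A$.
\end{proof}

\section{Proofs of the Main Results}

The two proofs are independent of each other. We begin with
Theorem~\ref{minor}, which rests on the following identity.

\begin{lem}\label{square}
Let $d=(q+1)/2$. There is a nonzero polynomial $h\in\Ff_3[X]$, all of whose roots
lie in $K\setminus\Ff_3$, such that
\[
(X-1)^d+X^d+(X+1)^d=-h(X)^2.
\]
\end{lem}

\begin{proof}
Call the left side $P(X)$. The coefficients of $X^d$ and $X^{d-1}$ in $P$ vanish,
so $\deg P\le(q-3)/2$. Also $P(0)=-1$, as $d$ is even. Let
\[
R=\{r\in K:\chi(r-1)=\chi(r)=\chi(r+1)\},\qquad h(X)=\prod_{r\in R}(X-r).
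\]
The set $R$ is disjoint from $\Ff_3$ and stable under cubing, so $h\in\Ff_3[X]$
and $h(0)^2=1$. The expression
\[
1+\chi(r-1)\chi(r)+\chi(r)\chi(r+1)+\chi(r+1)\chi(r+2)
\]
equals $4$ on $R$ and $0$ on the rest of $K$, including $\Ff_3$. Since
$\sum_r\chi(r)\chi(r+1)=\sum_{r\ne0}\chi(1+1/r)=-1$, summing over $K$ gives
$4|R|=q-3$.

If $r\in R$, then $(r+j)^{d-1}=r^{d-1}$ for all $j\in\Ff_3$ by Euler's criterion.
Hence $P(r)=3r^d=0$ and $P'(r)=3dr^{d-1}=0$. Thus $h^2$ divides $P$. Comparing
degrees and constant terms gives $P=-h^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minor}]
Let $f(x)=\Tr_n(ax^d)$, with $d$ and $h$ as in Lemma~\ref{square}. The number
$\gcd(d,3^n-1)$ divides $\gcd(3^{2k}-1,3^n-1)$, which divides $8$. As
$d\equiv2\pmod4$, it equals $2$, so every square in $\Ff_{3^n}$ is a $d$th power.
Moreover $h$ has no root in $\Ff_{3^n}$, because $K\cap\Ff_{3^n}=\Ff_3$. Hence
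$h(x)^2$ is a nonzero $d$th power for every $x\in\Ff_{3^n}$.

In the terms of (\ref{cube}) with $y\ne0$, replace $x$ by $xy$. By
Lemma~\ref{square} the exponent becomes $-\Tr_n(ah(x)^2y^d)$. This expression is
also correct for $y=0$, where the exponent is $3f(x)=0$. Therefore
\[
\sum_bS_f(b)^3=3^n\sum_x\sum_y\omega^{-\Tr_n(ah(x)^2y^d)}
=3^{2n}\,\overline{S_f(0)}.
\]
Since $f$ is bent, the left side is a sum of $3^n$ numbers of absolute value
$3^{3n/2}$, and the right side has absolute value $3^n\cdot3^{3n/2}$. So equality
holds in the triangle inequality, and all the numbers $S_f(b)^3$ coincide. This
says that $f$ is weakly regular.
\end{proof}

We turn to Theorem~\ref{major}. Let $L=\Ff_{q^2}$, let $\xi$ generate $L^*$, and
write $T(x)=x+x^q$ and $N(x)=x^{q+1}$ for the trace and norm from $L$ to $K$.
Since $4$ divides $q+1$, every element of $K^*$ is a fourth power in $L$. We need
one identity, whose verification is given in Section~\ref{identity}.

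\begin{lem}\label{tracenorm}
Let $e:L\to\Zz$ satisfy $e(\xi^2z)=-e(z)$ for all $z\in L$. Then for all
$s,m\in K$,
\begin{equation}\label{tn}
\sum_{\substack{z\in L\\T(z)=s,\ N(z)=m}}e(z)
=e(1)\sum_{\substack{t\in K\\t^2=m}}\chi(t)\chi(s+2t).
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{major}]
Put $\eps(0)=0$, and let $\eps(\xi^j)$ be $1$ for $j\equiv0,1\pmod4$ and $-1$ for
$j\equiv2,3\pmod4$. Then $\eps(\xi^2x)=-\eps(x)$ and $\eps(-x)=\eps(x)$. From
$a^q=aI$, $I^q=-I$ and $I^2=-1$ we get $T(a)=T(aI)=a(I+1)$. Denote this element of
$K^*$ by $\alpha$. For $x=\xi^j$ we have
$T(ax^{(q^2-1)/4})=T(aI^j)=\eps(x)\alpha$, and so
\begin{equation}\label{shape}
f(x)=\eps(x)\Tr_k(\alpha N(x))\qquad(x\in L).
\end{equation}

{\it The real part.} Fix $b\in L$ and set
\[
W=\sum_{x\in L}\psi\big(\alpha N(x)-T(bx)\big),\qquad
V=\sum_{x\in L}\eps(x)\psi\big(\alpha N(x)-T(bx)\big).
\]
The norm takes each nonzero value $q+1$ times, so
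$\sum_x\psi(\alpha N(x))=1-(q+1)=-q$. Since
$\alpha N(x)-T(bx)=\alpha N(x-b^q/\alpha)-N(b)/\alpha$, it follows that
\begin{equation}\label{W}
W=-q\,\psi\big(-N(b)/\alpha\big).
\end{equation}
By (\ref{shape}), for all $x\in L$,
\[
2\omega^{f(x)}=(1+\eps(x))\,\psi(\alpha N(x))+(1-\eps(x))\,\psi(-\alpha N(x)).
\]
Multiply by $\psi(-T(bx))$ and sum over $x$, replacing $x$ by $-x$ in the second
term. The result is
\begin{equation}\label{split}
2S_f(b)=W+\overline W+V-\overline V.
\end{equation}
Thus $\re S_f(b)=\re W\in\{-q,\,q/2\}$. In particular, $S_f(b)\ne0$.

{\it Divisibility.} If $b=0$, then Lemma~\ref{tracenorm} with $e=\eps$ gives
\[
V=\sum_{t\in K}\chi(t)\psi(\alpha t^2)\sum_{s\in K}\chi(s+2t)=0.
\]
If $b\neq0$, put $z=-bx$ and $c=\alpha/N(b)$, and apply the lemma to
$e(z)=\eps(z/b)$:
\begin{align*}
V&=\sum_{z\in L}e(z)\psi\big(cN(z)+T(z)\big)\\
&=e(1)\sum_{t\in K}\chi(t)\psi(ct^2)\sum_{s\in K}\chi(s+2t)\psi(s)=e(1)\,GH(c),
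\end{align*}
because the sum over $s$ is $G\psi(-2t)=G\psi(t)$. By Lemma~\ref{div}, $q$ divides
$V$ in either case. By (\ref{W}) and (\ref{split}), $q$ divides $2S_f(b)$, and
hence $S_f(b)$.

{\it Conclusion.} Each of the $q^2$ coefficients $S_f(b)$ is a nonzero multiple of
$q$ in $\Zz[\omega]$, so $|S_f(b)|^2\ge q^2$. By (\ref{parseval}) these squares
add up to $q^4$. Hence $|S_f(b)|=q$ for every $b$. Now $S_f(b)$ and $W$ have the
same absolute value and the same real part, so $S_f(b)$ is $W$ or $\overline W$.
In view of (\ref{W}) this is (\ref{formula}), which shows that $f$ is weakly
regular bent.
\end{proof}

\begin{rem}
After (\ref{shape}), the proof uses only that $\alpha\in K^*$. It therefore
applies without change when $a$ is replaced by any element of $aK^*$.
\end{rem}

\section{The trace-norm identity}\label{identity}

It remains to verify (\ref{tn}). This comes down to solving a quadratic equation.

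\begin{proof}[Proof of Lemma~\ref{tracenorm}]
Since $N(\xi)$ generates $K^*$, we have $\chi(N(\xi^j))=(-1)^j$. Recall also that
$K^*$ consists of fourth powers in $L$. The hypothesis on $e$ therefore gives
$e(0)=0$ and
\begin{equation}\label{rule}
e(y^2z)=\chi(N(y))\,e(z),\qquad e(uz)=e(z)\qquad(y\in L^*,\ u\in K^*,\ z\in L).
\end{equation}
If $m=0$, both sides of (\ref{tn}) vanish.

If $m$ is a nonsquare in $K$, the right side is an empty sum. For $z$ of norm $m$,
write $z^q=y^2z$ with $y=z^{(q-1)/2}$. Then $N(y)=m^{(q-1)/2}=-1$, so
$e(z^q)=-e(z)$ by (\ref{rule}). As $z\mapsto z^q$ preserves trace and norm, the
left side vanishes too.

Finally, let $m=t^2$ with $t\in K^*$, where we are free to choose the sign of $t$.
The right side of (\ref{tn}) is
\[
e(1)\chi(t)\big(\chi(s+2t)-\chi(s-2t)\big).
\]
The left side runs over those $z\in L$ for which $(X-z)(X-z^q)=X^2-sX+t^2$. The
latter polynomial has discriminant $D=(s+2t)(s-2t)$.

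(i) If $D$ is a nonzero square in $K$, the polynomial has two distinct roots in
$K$, so there is no such $z$. Also $\chi(s+2t)=\chi(s-2t)$. Both sides are $0$.

(ii) If $D=0$, choose $t$ so that $s=2t$. The only such $z$ is $t$, and both sides
equal $e(1)$.

(iii) If $D$ is a nonsquare in $K$, choose $t$ so that $\chi(s+2t)=1$ and
$\chi(s-2t)=-1$. There are two such $z$, and each satisfies
\[
(z+t)^2=(s+2t)z,\qquad N(z+t)=t(s+2t).
\]
By (\ref{rule}), $e(z)=e\big((z+t)^2\big)=\chi(t)e(1)$. Both sides equal
$2\chi(t)e(1)$.
\end{proof}

\end{document}
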